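\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Spin $1/2$ particles in expanding FLRW spacetime:\\ closed formulas with sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic regularization expresses the number density and the renormalized energy-momentum tensor of a Dirac field as integrals over modes that must be found anew for each scale factor. We evaluate these integrals for a general expanding, spatially flat FLRW universe, up to remainders that we bound non-perturbatively. At every instant the pair creation rate differs from $m^2H^2/8\pi$ by at most $m^3H/\pi^2$. The energy density is the anomaly term plus an explicit double integral of the scale factor, with an error of at most $(m^4/8\pi^2)[\ln(1+\bar H/m)+46]$, where $\bar H$ is a weighted mean of the past Hubble rate. A similar formula holds for the trace. The constant $1/\pi^2$ and the coefficients of the logarithms are optimal.
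\end{abstract}

\maketitle

\section{Introduction}

An expanding universe creates massive fermions from the vacuum \cite{Parker,BD}. In Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes the resulting energy-momentum tensor is usually defined by adiabatic regularization. This method was developed for scalars in \cite{ZS,PF} and for spin $1/2$ fields in \cite{Landete,dRNT}, and it agrees with DeWitt-Schwinger renormalization \cite{dRN}. Ghosh \cite{Ghosh} recast the spin $1/2$ case in the real variables $s_k,u_k,\tau_k$ of \cite{ZS}. The number density, energy density and pressure then become convergent integrals over the solutions of three linear equations. Later work included Yukawa couplings \cite{Yukawa}, removed the ambiguities of the mode expansion \cite{Barbero} and reached sixth adiabatic order \cite{Sola}.

These methods define the integrals but leave their evaluation open. Exact modes exist for special scale factors \cite{dRNT,Ghosh2}, and the adiabatic series is useful when the Hubble rate $H$ is small compared with the mass $m$. For $H\gtrsim m$, where particle creation is efficient, there are early-time asymptotics for power laws \cite{GMM} and approximations tested numerically on inflationary backgrounds \cite{SW}. There is also lowest-order perturbation theory, which gives local creation rates (see \cite{BD,Dolgov}) and stress tensors with logarithmic memory kernels \cite{DU}. Its error is not easy to control mode by mode, because the massive and massless phases drift apart without bound. Recently, monotonic expansion has been used to constrain individual fermion occupation numbers \cite{nogo}, and trace formulas have been used to bound graviton production \cite{AS}. We know of no error bound for the integrals of \cite{dRNT,Ghosh} that is uniform over expansion histories.

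Here we prove such bounds. Let $a(t)$ be a nondecreasing scale factor in conformal time, with the regularity stated in Eq.~(\ref{hyp}), and put
\begin{equation}
H=\frac{\dot a}{a^2},\qquad
\bar H=\frac{1}{a^3}\int H\,d(a^3)=\frac{3}{a^3}\int_{-\infty}^t\dot a^2\,dt',\qquad
L=\ln\Big(1+\frac{\bar H}{m}\Big).
\end{equation}
Let $n$ be the density of created pairs and $\Gamma=a^{-4}\,d(a^3n)/dt$ their creation rate per unit proper volume and proper time. Let $\rho$ and $p$ be the renormalized energy density and pressure, and $\Theta=\rho-3p$. We show that in the `in' vacuum, for all $m>0$ and all $t$,
\begin{gather}
\Big|\Gamma-\frac{m^2H^2}{8\pi}\Big|\leq\frac{m^3H}{\pi^2},\qquad
\Big|n-\frac{m^2\bar H}{24\pi}\Big|\leq\frac{m^3}{3\pi^2},\label{main1}\\
|\Theta-\Theta_A-\Theta_2|\leq\frac{m^4}{2\pi^2}(L+45),\qquad
|\rho-\rho_A-\rho_2|\leq\frac{m^4}{8\pi^2}(L+46).\label{main2}
\end{gather}
Here $\rho_A$ and $\Theta_A$ are the mass-independent anomaly terms (\ref{anom}). With $c=e^{\gamma+4/3}$, where $\gamma$ is Euler's constant, the other two terms are
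\begin{align}
\Theta_2&=\frac{m^2H^2}{8\pi^2}+\frac{m^2}{4\pi^2a^3}\int_{-\infty}^t\dddot a(t')\,\ln\big[c\,m\,a(t)(t-t')\big]\,dt',\label{Theta2}\\
\rho_2&=\frac{m^2}{8\pi^2a^4}\int_{-\infty}^t\!\int_{-\infty}^t\ddot a(t_1)\,\ddot a(t_2)\,
\ln\frac{c\,m\,a(t)(t-t_1)(t-t_2)}{|t_1-t_2|}\,dt_1dt_2 .\label{rho2}
\end{align}
The constants in (\ref{main1}) and the coefficients of $L$ in (\ref{main2}) cannot be lowered.

The leading terms have the form that perturbation theory suggests. What is new is the control of everything else, with no smallness or slowness assumption and no mode equation left to solve. The main tool is a representation of the ratio of the Bogolubov coefficients, at complex momentum, by a positive measure. The use of monotonicity to obtain it is related to the theorem of Klaus and Shaw on single-lobe Zakharov-Shabat potentials \cite{KS}.

\section{Dirac field in expanding FLRW spacetime}

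We take $ds^2=a^2(t)(-dt^2+d\vec x^{\,2})$ for $-\infty<t<t_*\leq\infty$. Throughout we assume that $a$ is $C^4$ and that, for each $t$,
\begin{equation}
a>0,\qquad\dot a\geq0,\qquad
\int_{-\infty}^t\big(|\ddot a|+|\dddot a|+|\ddddot a|\big)\ln(2+|t'|)\,dt'<\infty .\label{hyp}
\end{equation}
Then $\dot a$ is integrable in the past, and $\dot a,\ddot a,\dddot a\to0$ as $t\to-\infty$. The last condition concerns only the remote past. It holds if the universe is initially static, or begins with de Sitter or power-law inflation.

Write
\begin{equation}
M=ma,\qquad\Omega=\sqrt{k^2+M^2},\qquad F=\frac{k\dot M}{2\Omega^2},\qquad e_\pm=\exp\Big(\pm i\!\int\Omega\,dt\Big).
\end{equation}
The Dirac equation is equivalent to the following system for the Bogolubov coefficients \cite{Parker,Ghosh}:
\begin{equation}
\dot\alpha_k=-F\beta_ke_+^2,\qquad\dot\beta_k=F\alpha_ke_-^2,\qquad|\alpha_k|^2+|\beta_k|^2=1 .
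\end{equation}
The `in' vacuum is fixed by $\beta_k(-\infty)=0$, which is meaningful because $\int F\,dt\leq\pi/4$. The ratio $r=e_+^2\beta_k/\alpha_k$ obeys
\begin{equation}
\dot r=2i\Omega r+F(1+r^2),\qquad r(-\infty)=0.\label{ric}
\end{equation}
The two variables of \cite{Ghosh} that enter the observables are
\begin{equation}
s_k=|\beta_k|^2=\frac{|r|^2}{1+|r|^2},\qquad u_k=2(1-s_k)\re r,\qquad\text{with}\quad\dot s_k=Fu_k.\label{su}
\end{equation}
Counting both helicities, the density of pairs is
\begin{equation}
n=\frac{N}{\pi^2a^3},\qquad N=\int_0^\infty k^2s_k\,dk .
\end{equation}

\subsection{Energy-momentum tensor}

We use the standard subtraction through fourth adiabatic order. In our notation the result of \cite{dRNT,Ghosh} reads
\begin{align}
\rho&=\rho_A+\frac{E}{\pi^2a^4},& E&=2\int_0^\infty k^2\Omega\,\big(s_k-s_k^{(2)}\big)\,dk,\\
\Theta&=\Theta_A+\frac{M\Sigma}{\pi^2a^4},&\Sigma&=\int_0^\infty k^2\big(\sigma_k-\sigma_k^{(2)}\big)\,dk,\label{Sigma}
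\end{align}
where
\begin{equation}
\sigma_k=\frac{2Ms_k+ku_k}{\Omega},\qquad
s_k^{(2)}=\frac{k^2\dot M^2}{16\Omega^6},\qquad
\sigma_k^{(2)}=\frac{k^2\ddot M}{4\Omega^5}-\frac{5k^2M\dot M^2}{8\Omega^7}.
\end{equation}
The fourth-order subtractions have been integrated. They give
\begin{equation}
\rho_A=\frac{12a^2\dot a\dddot a-6a^2\ddot a^2-24a\dot a^2\ddot a+11\dot a^4}{960\pi^2a^8},\qquad
\Theta_A=\frac{3a^3\ddddot a-12a^2\dot a\dddot a-9a^2\ddot a^2+29a\dot a^2\ddot a-11\dot a^4}{240\pi^2a^8}.\label{anom}
\end{equation}
Our task is to evaluate $N$, $\Sigma$ and $E$.

\subsection{Continuation to complex momenta}

Fix $t$. Let $D$ be the closed first quadrant of the $k$ plane with the segment $[0,iM(t)]$ removed. For $k\in D$ and all times up to $t$ we take $\Omega$ in the closed first quadrant. Define
\begin{equation}
z_0=\frac{M}{k+\Omega}=\frac{\Omega-k}{M},\qquad z=\frac{z_0-r}{1+z_0r}.
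\end{equation}
On $D$ we have $|z_0|<1$, $1+z_0^2=2\Omega z_0/M$, $1-z_0^2=2kz_0/M$ and $\dot z_0=F(1+z_0^2)$. Equation (\ref{ric}) therefore becomes
\begin{equation}
\dot z=2ikz-iM(1-z^2).\label{zeq}
\end{equation}
On the imaginary axis, $k=i\kappa$ with $\kappa>M$, we write
\begin{equation}
\Omega=i\omega,\quad z_0=-iq,\quad z=-iw,\quad r=-iv;\qquad
\omega=\sqrt{\kappa^2-M^2},\quad q=\frac{M}{\kappa+\omega}.
\end{equation}

We claim that $r$ extends continuously to $D$, is analytic in its interior, and has the following properties.
\begin{enumerate}
\item[(i)] There is a positive measure $\mu$ on $[0,\infty)$, depending on $t$, such that
\begin{equation}
r=z_0\big[1+2i\Omega\,G(-\Omega^2)\big],\qquad G(x)=\int\frac{d\mu(\lambda)}{\lambda+x},\qquad G(x)\leq\frac1{2\sqrt x}\quad(x>0).\label{rep}
\end{equation}
\item[(ii)] $|r|\leq|z_0|$ on $D$.
\item[(iii)] $k|z|^2\leq M\re z$ for real $k>0$.
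\item[(iv)] $0\leq w\leq q$ for $\kappa>M$.
\end{enumerate}

To prove this, first impose $r(t_0)=0$ at a finite time $t_0<t$. The substitution
\begin{equation}
z=\frac{M}{k+X},\qquad\text{equivalently}\qquad r=z_0\,\frac{X-\Omega}{X+\Omega},\label{Xdef}
\end{equation}
turns (\ref{zeq}) into
\begin{equation}
\dot X=h(k+X)+i(X^2-\Omega^2),\qquad X(t_0)=\Omega(t_0),\qquad h=\dot M/M\geq0.
\end{equation}
Its solution is $X=i\dot\chi/\chi$, where $\ddot\chi-h\dot\chi+(\Omega^2+ihk)\chi=0$, $\chi(t_0)=1$ and $\dot\chi(t_0)=-i\Omega(t_0)$. This linear equation gives
\begin{equation}
\frac{d}{dt}\,\frac{\re(i\dot\chi\chi^*)}{M}=\big(h\re k+\im k^2\big)\frac{|\chi|^2}{M}\geq0 .\label{flux}
\end{equation}
If $\re k>0$, the differentiated quantity is positive at $t_0$. Hence $\chi$ never vanishes and $\re X>0$. For real $k$ this says $\re(1/z)\geq k/M$, which is (iii).

For $k=i\kappa$ we have $X=iY$ with $Y$ real and $\dot Y=h(\kappa+Y)+\omega^2-Y^2$. Thus $Y$ cannot blow up to $+\infty$, and
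\begin{equation}
\frac{d}{dt}(Y-\omega)=(h-Y-\omega)(Y-\omega)+h(\kappa+\omega)-\dot\omega .
\end{equation}
Since $h\geq0$ and $\dot\omega\leq0$, it follows that $Y\geq\omega$. This is (iv).

We now use the characterization of Stieltjes functions \cite{SSV}. Suppose $g$ is analytic off $(-\infty,0]$, is nonnegative on $(0,\infty)$, tends to zero at $+\infty$, and satisfies $\im x\,\im g(x)\leq0$. Then $g(x)=\int_{[0,\infty)}d\mu(\lambda)/(\lambda+x)$ for a positive measure $\mu$.

The map $k\mapsto x=-\Omega^2(t)$ sends the open quadrant onto the lower half plane, and the ray $\kappa>M$ onto $x>0$. The functions $G=i/(X+\Omega)$ and $i/X$ have positive imaginary part for $\im x<0$. For $x>0$ they are positive and at most $1/(2\sqrt x)$ and $1/\sqrt x$ respectively. By Schwarz reflection both are Stieltjes functions. For $G$ this is (i). For $i/X$ it shows that $\Omega/X=\sqrt x\,(i/X)$ has nonnegative real part, because each $\sqrt x/(\lambda+x)$ does. Then (\ref{Xdef}) gives (ii).

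It remains to let $t_0\to-\infty$. Let $r$ and $\tilde r$ start from zero at $t_0$ and at an earlier time. Their difference obeys $\frac{d}{dt}(\tilde r-r)=[2i\Omega+F(\tilde r+r)](\tilde r-r)$. Using $\im\Omega\geq0$ and (ii), we find
\begin{equation}
|\tilde r(t)-r(t)|\leq2\exp\Big(2\int_{-\infty}^t|F|\,dt'\Big)\int_{-\infty}^{t_0}|F|\,dt' .
\end{equation}
This tends to zero locally uniformly on $D$, and the limit solves (\ref{ric}). Properties (ii)--(iv) pass to the limit. So do the bound on $G$ and the hypotheses of the Stieltjes theorem, and therefore (i). This proves the claim.

We also need the large momentum behaviour, which holds uniformly in $\arg k$ (Appendix \ref{appA}):
\begin{equation}
r=\frac{i\dot M}{4k^2}+\frac{\ddot M}{8k^3}+O(|k|^{-4}).\label{UV}
\end{equation}

\subsection{Number density}

By (\ref{su}) and (\ref{UV}) we may differentiate $N$ under the integral sign. This gives
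\begin{equation}
\dot N=\dot M\,(I-J),\qquad
I=\int_0^\infty\frac{k^3}{\Omega^2}\re r\,dk,\qquad
J=\int_0^\infty\frac{k^3}{\Omega^2}\,s_k\re r\,dk .
\end{equation}
Property (ii) and the integral (\ref{int1}) show that
\begin{equation}
|J|\leq\int_0^\infty\frac{k^3}{\Omega^2}\,\frac{z_0^3}{1+z_0^2}\,dk=\Big(\frac53-\frac\pi2\Big)M^2.\label{Jb}
\end{equation}

To evaluate $I$, let $\mathcal C$ run from $0$ along $\arg k=\pi/4$ to $|k|=2M$, and then along that circle to $2iM$. Replace the interval $[0,\Lambda]$ by $\mathcal C$, the segment $[2iM,i\Lambda]$ and the quarter circle from $i\Lambda$ to $\Lambda$. The segment contributes a purely imaginary number. By (\ref{UV}) the quarter circle contributes $\pi\dot M/8$ as $\Lambda\to\infty$.

On $\mathcal C$ we insert (\ref{rep}). There $|\lambda-\Omega^2|\geq\text{const}\cdot|k|^2(1+\lambda)$, so the two integrations may be exchanged. With $k\,dk=\Omega\,d\Omega$ we obtain
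\begin{equation}
I=\frac{\pi}{8}\dot M+\re\int_{\mathcal C}\frac{k^2(\Omega-k)}{M\Omega}\,d\Omega+\frac2M\int W(\lambda)\,d\mu(\lambda),\qquad
W(\lambda)=-\im\int_{\mathcal C}\frac{k^2(\Omega-k)}{\lambda-\Omega^2}\,d\Omega .\label{Iform}
\end{equation}
The two contour integrals no longer involve the expansion history. In the $\Omega$ plane, push the contour onto the upper side of the real axis from $M$ to $0$, where $k=i\sqrt{M^2-\Omega^2}$, and continue it up the imaginary axis. The imaginary axis contributes to neither expression.

In the first integral the real segment gives $2M^2/3$. The quarter turn around the pole at $\Omega=0$, whose residue is $iM^2$, gives $-\pi M^2/2$. In the second integral we get
\begin{equation}
W(\lambda)=\mathrm{PV}\!\int_0^M\frac{(M^2-y^2)^{3/2}}{\lambda-y^2}\,dy-\frac\pi2\max(M^2-\lambda,0),
\end{equation}
the values at $\lambda=0$ and $M^2$ following by continuity.

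By (\ref{int2}), $W=\pi M^2/4$ for $\lambda\leq M^2$. For $\lambda>M^2$ the integrand is positive and $(\lambda+M^2)W$ decreases. Hence $0<W\leq\pi M^4/[2(\lambda+M^2)]$ for all $\lambda\geq0$, and (i) gives
\begin{equation}
0\leq\frac2M\int W\,d\mu\leq\pi M^3G(M^2)\leq\frac\pi2M^2 .\label{Wb}
\end{equation}
Combining (\ref{Jb}), (\ref{Iform}) and (\ref{Wb}), we arrive at
\begin{equation}
-M^2\dot M\leq\dot N-\frac\pi8\dot M^2\leq\Big(\frac73-\frac\pi2\Big)M^2\dot M .\label{Nb}
\end{equation}
Since $\Gamma=\dot N/(\pi^2a^4)$ and $7/3-\pi/2<1$, this proves the first inequality in (\ref{main1}). The second follows by integration, because $N(-\infty)=0$ (Appendix \ref{appA}).

\subsection{Renormalized trace}

Rescale the conformal coordinates so that $M=1$ at the time $t$ considered, and set
\begin{equation}
P=\int_{-\infty}^t\dot M^2dt'=\frac{\bar H}{3m},\qquad K=2+6P,\qquad\text{so that}\quad\ln\frac K2=L .
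\end{equation}
For real $k$ the definitions give three expressions for the integrand of (\ref{Sigma}):
\begin{align}
\sigma_k&=\frac1\Omega-\frac{2\re z}{1+|z|^2}\label{s1}\\
&=2\re(z_0-z)+\phi(z)-\phi(z_0),\qquad\phi(z)=\frac{2|z|^2\re z}{1+|z|^2},\label{s2}\\
&=\frac{2k}{\Omega}\re r+\frac{2s_k}{\Omega}\,(1-k\re r).\label{s3}
\end{align}
We use them on $[0,2]$, $[2,K]$ and $[K,\Lambda]$ respectively. The first terms of (\ref{s2}) and (\ref{s3}) are real parts of analytic functions, so their integrals can be moved to the imaginary axis. This produces integrals over the quarter circles $C_R$ from $R$ to $iR$, with $R=2,K,\Lambda$. By (\ref{UV}) the outermost one contributes $\dot M\Lambda/2+o(1)$.

On the imaginary axis we add and subtract
\begin{equation}
\ell(\kappa)=\frac1{2\kappa}\int_0^\infty e^{-2\kappa y}\dot M(t-y)\,dy .
\end{equation}
The result is
\begin{equation}
\int_0^\Lambda k^2\sigma_k\,dk=\frac{\dot M\Lambda}{2}-2\int_0^\Lambda\kappa^2\ell\,d\kappa+\mathcal R+o(1),\qquad\mathcal R=\sum_{j=1}^6R_j,\label{split}
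\end{equation}
where
\begin{align}
R_1&=\int_0^2k^2\sigma_k\,dk+2\int_0^2\kappa^2\ell\,d\kappa,\nonumber\\
R_2&=2\re\int_{C_2}k^2(z_0-z)\,dk,\qquad\qquad
R_3=2\re\int_{C_K}k^2\Big(\frac{kr}{\Omega}-z_0+z\Big)dk,\nonumber\\
R_4&=-2\int_2^K\kappa^2(q-w-\ell)\,d\kappa+\int_2^Kk^2\big[\phi(z)-\phi(z_0)\big]dk,\nonumber\\
R_5&=-2\int_K^\infty\kappa^2\Big(\frac{\kappa v}{\omega}-\ell\Big)d\kappa,\qquad\quad
R_6=2\int_K^\infty\frac{k^2s_k}{\Omega}\,(1-k\re r)\,dk .
\end{align}
In Appendix \ref{appB} we show that $|R_4|\leq L/2+8$ and that the other five terms are bounded by pure numbers. With $M$ restored, the total is
\begin{equation}
|\mathcal R|\leq\tfrac12M^3(L+45).\label{Rb}
\end{equation}

The remaining terms of (\ref{split}) are explicit. An integration by parts gives $4\kappa^2\ell=\dot M-\int_0^\infty e^{-2\kappa y}\ddot M(t-y)\,dy$. Therefore
\begin{align}
\frac{\dot M\Lambda}{2}-2\int_0^\Lambda\kappa^2\ell\,d\kappa
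&=\frac14\int_0^\infty\ddot M(t-y)\,\frac{1-e^{-2\Lambda y}}{y}\,dy\nonumber\\
&=\frac14\int_0^\infty\dddot M(t-y)\big[\ln(2\Lambda y)+\gamma+E_1(2\Lambda y)\big]dy .
\end{align}
Here $E_1$ is the exponential integral, and the boundary term at infinity vanishes by (\ref{hyp}). The $E_1$ term tends to zero by dominated convergence. Subtracting the adiabatic integral (\ref{int3}) cancels $\ln\Lambda$ and leaves
\begin{equation}
\Sigma=\frac14\int_{-\infty}^t\dddot M(t')\ln\big[cM(t)(t-t')\big]\,dt'+\frac{\dot M^2}{8M}+\mathcal R .\label{Sfinal}
\end{equation}
Multiplying by $M/(\pi^2a^4)$ and using (\ref{Rb}) proves the first inequality in (\ref{main2}).

\subsection{Renormalized energy density}

From (\ref{su}) we have $\frac{d}{dt}(2\Omega s_k)=\dot M\sigma_k$, and the same identity holds for the second-order terms. By (\ref{UV}), $\sigma_k-\sigma_k^{(2)}=O(k^{-4})$ locally uniformly in time. Hence $\dot E=\dot M\Sigma$, which is the conservation law. Define
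\begin{equation}
\Phi(t)=\int_0^\infty\ddot M(t-y)\ln y\,dy,\qquad
E_2=\frac{\dot M^2}{8}\ln(cM)+\frac{\dot M\Phi}{4}-\frac14\int_{-\infty}^t\ddot M\,\Phi\,dt' .
\end{equation}
Inserting $\dot M=\int_{-\infty}^t\ddot M\,dt'$ shows that $E_2=\pi^2a^4\rho_2$. Differentiating and comparing with (\ref{Sfinal}) gives $\dot E-\dot E_2=\dot M\mathcal R$. Both $E$ and $E_2$ vanish as $t\to-\infty$ (Appendix \ref{appA}), so
\begin{equation}
E-E_2=\int_{-\infty}^t\dot M\,\mathcal R\,dt'.\label{Eint}
\end{equation}
Since $a^3\bar H$ is nondecreasing, $L(t')\leq L(t)+3\ln[M(t)/M(t')]$ for $t'\leq t$. Thus
\begin{equation}
|E-E_2|\leq\frac12\int_0^My^3\Big(L+45+3\ln\frac My\Big)dy=\frac{M^4}{8}\Big(L+45+\frac34\Big).
\end{equation}
This proves the second inequality in (\ref{main2}). The pressure follows from $p=(\rho-\Theta)/3$.

\subsection{Optimality and examples}

We now show that the bounds are attained as $m\to0$ in \emph{every} universe of the class (\ref{hyp}) with $a(-\infty)=0$. Fix such an $a$, a time $t$ and a small $\delta>0$, and choose $t_1$ with $a(t_1)\leq\delta a(t)$. In the units $M(t)=1$, the interval $\epsilon=t-t_1$ is proportional to $m$. Apply (iii) and (iv) up to $t_1$, and use them to bound the growth allowed by (\ref{zeq}) afterwards. At all times up to $t$ this gives
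\begin{equation}
|z|\leq\frac\delta k+(3+k^{-2})\,\epsilon\quad(k>0),\qquad
w\leq\frac\delta\kappa+2\epsilon\quad(\kappa>1).\label{small}
\end{equation}
Letting $m\to0$ and then $\delta\to0$, we find $z\to0$ pointwise. Thus $r\to z_0$ and $G(1)\to0$. By dominated convergence $J$ tends to the right side of (\ref{Jb}), and by (\ref{Wb}) $\int W\,d\mu\to0$. So the lower bound in (\ref{Nb}) is attained in the limit, and
\begin{equation}
\Gamma=\frac{m^2H^2}{8\pi}-\frac{m^3H}{\pi^2}+o(m^3),\qquad
n=\frac{m^2\bar H}{24\pi}-\frac{m^3}{3\pi^2}+o(m^3).\label{sharp1}
\end{equation}
The second formula follows from the first, with (\ref{Nb}) supplying the dominating function.

For the trace, (\ref{small}) gives $\kappa w\leq3\delta$ when $\kappa\leq\delta/\epsilon$. The part of $[2,K]$ beyond $\delta/\epsilon$ has bounded logarithmic length, because $K\epsilon$ stays bounded as $m\to0$. Insert this in (\ref{nu}) and (\ref{phiup}) and use $\kappa q^2\geq1/(4\kappa)$. For fixed $\delta$ we obtain
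\begin{equation}
R_4\leq-\big(\tfrac12-3\delta-18\delta^2\big)L+O(1).
\end{equation}
Together with (\ref{Rb}) this shows $\mathcal R/(M^3L)\to-1/2$. Dominated convergence in (\ref{Eint}) then yields
\begin{equation}
\Theta-\Theta_A-\Theta_2\sim-\frac{m^4}{2\pi^2}L,\qquad
\rho-\rho_A-\rho_2\sim-\frac{m^4}{8\pi^2}L\qquad(m\to0).\label{sharp2}
\end{equation}
Equations (\ref{sharp1}) and (\ref{sharp2}) prove the optimality stated in the Introduction.

De Sitter space gives an independent check. For $a=-1/(Ht)$ we have $\bar H=H$, and (\ref{Theta2}) and (\ref{rho2}) reduce to
\begin{equation}
\rho_2=\frac{\Theta_2}{4}=\frac{m^2H^2}{8\pi^2}\Big(\ln\frac mH+\gamma+\frac1{12}\Big).\label{dS}
\end{equation}
The exact result \cite{Landete,dRNT}, with $\psi$ the digamma function, is
\begin{equation}
\rho=\frac{1}{960\pi^2}\Big\{11H^4+130m^2H^2+120m^2(H^2+m^2)\Big[\ln\frac mH-\re\psi\Big(-1+\frac{im}{H}\Big)\Big]\Big\}.
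\end{equation}
Since $\re\psi(-1+iy)=1-\gamma+O(y^2)$, it reproduces $\rho_A$, Eq.~(\ref{dS}) including the constant $1/12$, and the logarithm in (\ref{sharp2}).

As an example with no exact modes, let an arbitrary history satisfying (\ref{hyp}) end in a radiation era, $a=bt$ for $t\geq t_e$. Then $\ddot a=0$ after $t_e$, and dominated convergence in (\ref{rho2}) gives
\begin{equation}
\bar H=3H\,[1+o(1)],\qquad
\rho_2=\frac{m^2H^2}{8\pi^2}\Big[\ln\frac{c\,m\,t}{H\,t_c}+o(1)\Big],\qquad
\ln t_c=\frac1{b^2}\iint\ddot a(t_1)\ddot a(t_2)\ln|t_1-t_2|\,dt_1dt_2 .
\end{equation}
The $o(1)$ terms are independent of $m$ and vanish as $t\to\infty$. To this accuracy, and as long as $H\gg m$, the energy density depends on the earlier history only through the single number $t_c$.

\section{Summary}

We have evaluated the number density and the renormalized energy-momentum tensor of \cite{dRNT,Ghosh} for every expanding, spatially flat FLRW universe satisfying (\ref{hyp}). The results (\ref{main1})--(\ref{rho2}) involve only integrals of the scale factor. The error in the number density is at most $m^3/3\pi^2$, however long or irregular the expansion. The error in the energy-momentum tensor depends on the history only through the logarithm $L$. Apart from that logarithm, it has the size of a finite renormalization of the cosmological constant.

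The bounds hold for all masses, but they determine the observables to small relative error only for light fields. They do not fix the relic abundance once $H$ has fallen well below $m$. The additive constants $45$ and $46$ have not been optimized. The proofs use only the mode equation and the monotonicity of $M$. Hence (\ref{Nb}), and (\ref{Sfinal}) with (\ref{Rb}), also hold for an effective mass generated by a Yukawa coupling, provided $M$ satisfies (\ref{hyp}) and $\bar H/m$ is read as $3M^{-3}\int\dot M^2dt$.

\appendix

\section{Large momenta and early times}\label{appA}

Fix $t_1$, and let $t\leq t_1$, $k\in D$ and $|k|\geq k_1=2M(t_1)$. Put
\begin{equation}
\hat r=\frac{i\dot M}{4k^2}+\frac{\ddot M}{8k^3}+\frac{\dddot M+6M^2\dot M}{16ik^4},\qquad
f=\dot{\hat r}-2i\Omega\hat r-F(1+\hat r^2).
\end{equation}
When $\Omega$ and $F$ are expanded in $1/k$, the terms of order $k^{-1}$, $k^{-2}$ and $k^{-3}$ in $f$ cancel. Thus $|f|\leq C|k|^{-4}\sum_{j=1}^4|d^jM/dt^j|$. The difference $r-\hat r$ vanishes at $t=-\infty$ and obeys
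\begin{equation}
\frac{d}{dt}(r-\hat r)=\big[2i\Omega+F(r+\hat r)\big](r-\hat r)-f .
\end{equation}
Here $\im\Omega\geq0$, while $r$, $\hat r$ and $\int|F|\,dt$ are uniformly bounded. Hence $|r-\hat r|\leq C\int_{-\infty}^t|f|\,dt'$. This proves (\ref{UV}), with a constant that is bounded for $t\leq t_1$ and tends to zero as $t\to-\infty$.

For real $k\geq k_1$ it follows that $s_k=O(k^{-4})$ and $s_k-s_k^{(2)}=O(k^{-6})$, again with constants that tend to zero in the past. For $k\leq k_1$ we have $s_k\leq1$ and $s_k\to0$ pointwise. Therefore $N(-\infty)=0$.

To obtain $E(-\infty)=0$ we must also control
\begin{equation}
\int_0^{k_1}k^2\Omega\,s_k^{(2)}dk\leq\frac{\dot M^2}{16}\operatorname{arsinh}\frac{k_1}{M}.\label{IR}
\end{equation}
Let $B(t)=\sup_{t'\leq t}|\ddot M|$. Integrating $\dot M(t-y)\geq\max(\dot M(t)-By,0)$ over $y>0$ gives $\dot M^2\leq2BM$. Hence $\dot M^2\ln M\to0$ as $t\to-\infty$, and (\ref{IR}) tends to zero. The same fact gives $E_2(-\infty)=0$, since $\Phi$ is bounded in the past by (\ref{hyp}).

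\section{Bounds on the remainders}\label{appB}

We set $M(t)=1$. On the quarter circles we write $\kappa=|k|$, and $q$ and $\omega$ denote the corresponding functions of $\kappa$. They satisfy $q=\kappa-\omega$, $1+q^2=2\kappa q$ and $1-q^2=2\omega q$. For $\kappa\geq2$,
\begin{equation}
\frac\kappa\omega\leq1.155,\quad\kappa q\leq0.536,\quad\frac{\kappa^3}{\omega^3}-1\leq\frac{2.16}{\kappa^2},\quad
q\leq\frac1{2\omega},\quad\kappa q^2\leq\frac1{4\omega},\quad\int_2^K\frac{d\kappa}{\omega}\leq L+0.07 .\label{elem}
\end{equation}
The Laurent coefficients of $q$ are the absolute values of those of $z_0$. With (ii) this gives
\begin{equation}
|r|\leq|z_0|\leq q,\qquad|z|\leq\frac{2q}{1-q^2}=\frac1\omega .\label{arc}
\end{equation}

\emph{The term $R_1$.} By (\ref{s1}) and (iii), $-1\leq\sigma_k\leq1/k$. Also $0\leq\ell\leq1/(2\kappa)$. Hence $-8/3\leq R_1\leq4$.

\emph{The term $R_2$.} We have $z_0-z=r(1+z_0^2)/(1+z_0r)$, whose modulus is at most $q\kappa/\omega$. Evaluating at $\kappa=2$ gives $|R_2|\leq\pi\kappa^4q/\omega<7.8$.

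\emph{The term $R_3$.} Here
\begin{equation}
\Big|\frac{kr}{\Omega}-z_0+z\Big|=|r|\,\Big|\frac{2z_0^2}{1+z_0^2}+z_0z\Big|\leq\frac{2q^2}{\omega}.
\end{equation}
Evaluating at $\kappa=K$ gives $|R_3|\leq2\pi\kappa^3q^2/\omega<2.1$.

\emph{The term $R_4$.} On the imaginary axis (\ref{zeq}) reads $\dot w=M(1+w^2)-2\kappa w$. Since $w$ is bounded, $w(t)=\int_0^\infty e^{-2\kappa y}[M(1+w^2)](t-y)\,dy$. Moreover $q=(1+q^2)/(2\kappa)$ and $\ell=\int_0^\infty e^{-2\kappa y}[1-M(t-y)]\,dy$. Therefore
\begin{equation}
q-w-\ell=\int_0^\infty e^{-2\kappa y}\big[q(t)^2-(Mw^2)(t-y)\big]dy\ \in\ \Big[0,\frac{q^2}{2\kappa}\Big],\label{nu}
\end{equation}
where we used (iv) and the fact that $M$ and $q$ are nondecreasing in time. For real $k$ we have $\phi(z)\geq0$ by (iii). Also $\phi(z_0)=z_0^2/\Omega$, so that
\begin{equation}
\frac1{4k}-\frac{3}{8k^3}\leq k^2\phi(z_0)\leq\frac1{4k}.\label{phi0}
\end{equation}
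With (\ref{elem}), these facts give $R_4\geq-L/2-0.02$.

For the upper bound we majorize $\phi$ by the real part of an analytic function. Using (iii) twice,
\begin{equation}
k^2\phi(z)\leq2k(\re z)^2=k\re z^2+k|z|^2\leq\re(kz^2+z).
\end{equation}
Move the integral of $kz^2+z$ from $[2,K]$ to the imaginary axis. By (\ref{arc}), each of the two quarter circles contributes at most $\frac\pi2(1.155^2+1.155)<3.92$. Together with (\ref{phi0}) this gives
\begin{equation}
\int_2^Kk^2\big[\phi(z)-\phi(z_0)\big]dk\leq\int_2^K(\kappa w^2+w)\,d\kappa-\frac L4+7.9 .\label{phiup}
\end{equation}
By (iv) and (\ref{elem}), the integral on the right is at most $\frac34(L+0.07)$. The first term of $R_4$ is nonpositive by (\ref{nu}), so $R_4\leq L/2+8$.

\emph{The term $R_5$.} We have $v=(q-w)/(1-qw)\geq q-w\geq\ell$, so $R_5\leq0$. Equation (\ref{ric}) reads $\dot v=-2\omega v+\kappa\dot M(1-v^2)/(2\omega^2)$, and $\omega$ is nonincreasing in time. With $\omega$ evaluated at $t$, it follows that $v\leq\frac{\kappa}{2\omega^2}\int_0^\infty e^{-2\omega y}\dot M(t-y)\,dy$. Now use $e^{-2\kappa y}\geq(1-2qy)e^{-2\omega y}$, the Cauchy-Schwarz inequality and (\ref{elem}):
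\begin{align}
\frac{\kappa v}{\omega}-\ell&\leq\frac1{2\kappa}\int_0^\infty\dot M(t-y)\Big(\frac{\kappa^3}{\omega^3}-1+2qy\Big)e^{-2\omega y}\,dy\nonumber\\
&\leq\frac{\sqrt P}{2\kappa}\Big[\frac{\kappa^3/\omega^3-1}{2\sqrt\omega}+\frac{q}{(2\omega)^{3/2}}\Big]\leq\frac{0.7\sqrt P}{\kappa^{7/2}} .
\end{align}
Since $K\geq6P$, we get $R_5\geq-2.8\sqrt{P/K}>-1.2$.

\emph{The term $R_6$.} For real $k$, (ii) gives $k|r|\leq1/2$. Equation (\ref{Nb}) gives $N\leq\pi P/8+1/3$. Hence $0\leq R_6\leq3N/K\leq1/2$.

Adding the six estimates yields $-L/2-14\leq\mathcal R\leq L/2+22.4$, which implies (\ref{Rb}).

\section{Useful integrals}

The substitution $k=M\sinh y$, for which $z_0=e^{-y}$, gives
\begin{equation}
\int_0^\infty\frac{k^3}{\Omega^2}\frac{z_0^3}{1+z_0^2}\,dk
=\frac{M^2}{2}\int_0^\infty e^{-2y}\Big(\sinh y-\frac{\sinh y}{\cosh^2y}\Big)dy
=\frac{M^2}{2}\Big[\frac13-(\pi-3)\Big].\label{int1}
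\end{equation}
It also gives $\int_0^\Lambda k^4\Omega^{-5}dk=\ln(2\Lambda/M)-4/3+o(1)$ and $\int_0^\infty k^4\Omega^{-7}dk=1/(5M^2)$. Hence
\begin{equation}
\int_0^\Lambda k^2\sigma_k^{(2)}dk=\frac{\ddot M}{4}\Big(\ln\frac{2\Lambda}{M}-\frac43\Big)-\frac{\dot M^2}{8M}+o(1).\label{int3}
\end{equation}
For complex $\lambda\notin[0,M^2]$, a contour around $[-M,M]$ gives
\begin{equation}
\int_0^M\frac{(M^2-y^2)^{3/2}}{\lambda-y^2}\,dy=\frac\pi2\Big[\lambda\Big(1-\frac{M^2}{\lambda}\Big)^{3/2}-\lambda+\frac32M^2\Big].\label{int2}
\end{equation}
For $0<\lambda<M^2$ the principal value is the mean of the two boundary values, namely $\frac\pi2(\frac32M^2-\lambda)$.

\end{document}
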